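# The Harris–Tilouine interpolation formula from one identity of power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris and Tilouine constructed a $p$-adic analytic function that interpolates square roots of the central values of $L(s,f,g,h)$ as $f$ varies in a Hida family. We give a short proof of their theorem that takes place in level one. Sorting the terms of a product of two $q$-expansions by $p$-adic valuation gives an exact identity for the operator $U$. That identity yields both the existence of the function and its Euler factor at $p$.

## 1. The theorem

### Level one forms

Fix any prime $p$ and embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\overline{\mathbb Q}_p$. Write $|\cdot|$ for the $p$-adic absolute value. On power series $F=\sum a_n(F)q^n$ put
$$UF=\sum a_{pn}(F)q^n,\qquad dF=\sum n\,a_n(F)q^n .$$
On the upper half plane, $d=\frac1{2\pi i}\partial_z$. The Maass operator $\delta=d-\frac{w}{4\pi y}$ takes smooth modular forms of weight $w$ to forms of weight $w+2$.

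Let $S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. An *eigenform* is a normalized Hecke eigenform in some $S_k$. For an eigenform $\phi\in S_k$, let $\alpha=\alpha_\phi$ and $\alpha'=\alpha'_\phi$ be the roots of $X^2-a_p(\phi)X+p^{k-1}$, with $|\alpha'|\le|\alpha|\le1$. Thus $|\alpha'|<1$. If $|\alpha|=1$, we call $\phi$ *ordinary* and put
$$\phi^*(q)=\phi(q)-\alpha'\phi(q^p).$$

Fix eigenforms $g\in S_\ell$ and $h\in S_m$, with roots $\beta_1,\beta_2$ and $\gamma_1,\gamma_2$ at $p$. For $k=\ell+m+2r$ with $r\ge0$, and for an ordinary eigenform $\phi\in S_k$, put
$$\mathcal E(X)=\prod_{i,j=1}^2(1-p^r\beta_i\gamma_jX),\qquad 
K(\phi)=\frac{\mathcal E(1/\alpha)}{\left(1-\frac{\alpha'}{\alpha}\right)\left(1-\frac{\alpha'}{p\alpha}\right)} .$$

The complex $L$-function enters through the formula of Harris and Kudla [HK, Main Identity 9.2]. In classical terms, it says that for every eigenform $f\in S_k$,
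$$\langle h\,\delta^rg,f\rangle^2=\frac{Z_\infty}{2\zeta(2)^2}\,L\!\left(\tfrac{k+\ell+m-2}{2},f,g,h\right).\tag{HK}$$
Here $Z_\infty$ is an archimedean zeta integral depending only on $k,\ell,m$. Both $Z_\infty$ and the Petersson product $\langle\ ,\ \rangle$ are normalized as in [HT]. Formula (HK) does not involve $p$, and it is the source of the constant in the theorem. We quote it exactly as Harris and Tilouine do.

### Hida families

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing the coefficients of $g$ and $h$. Let $\Lambda=\mathcal O[[\mathbb Z_p^\times]]$, and let $\nu_r:\Lambda\to\mathcal O$ be the continuous $\mathcal O$-algebra map $[u]\mapsto u^r$.

Let $\mathbb T$ be Hida's ordinary cuspidal Hecke algebra of tame level one [Hi2, Ch. 7]. We use only two basic properties of it.

* It is a commutative $\Lambda$-algebra, spanned over $\Lambda$ by the operators $T(n)$.
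* Each ordinary eigenform $\phi\in S_k$ gives a ring homomorphism $\lambda_\phi:\mathbb T\to\overline{\mathbb Q}_p$ that extends $\nu_k$ and sends $T(n)$ to $a_n(\phi^*)$.

A *Hida family* $\mathbf f$ is a homomorphism $\tau:\mathbb T\to\mathbf I$ of $\Lambda$-algebras, where $\mathbf I$ is a normal domain that is a finite extension of the Iwasawa algebra. Let $H\in\mathbf I$ annihilate the congruence module of $\mathbf f$. By definition, $H$ times the idempotent of $\mathbf f$ is then integral. It gives an element $T_H\in\mathbb T\otimes_\Lambda\mathbf I$ such that
$$T(n)\,T_H=\tau(T(n))\,T_H\quad(n\ge1),\qquad \tau(T_H)=H.\tag{1}$$
Write it as a finite sum $T_H=\sum_n t_nT(n)$ with $t_n\in\mathbf I$.

A *level one point of weight $k$* is a homomorphism $P:\mathbf I\to\overline{\mathbb Q}_p$ such that $P\circ\tau=\lambda_f$ for an ordinary eigenform $f\in S_k$. This $f$ is the form $\mathbf f_P^{prim}$ of [HT].

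As in [HT], the interpolating function lies in
$$\mathbf I(\psi)=\mathbf I\otimes_{\Lambda,\psi}\Lambda,\qquad \psi([u])=u^{\ell+m}[u]^2 .$$
If $k=\ell+m+2r$, then $\nu_r\circ\psi=\nu_k$. So a level one point $P$ of weight $k$ extends to $\mathbf I(\psi)$ as $P\otimes\nu_r$. We write $D(P)$ for the resulting value of an element $D$.

Finally, put
$$\Theta=h\cdot\sum_{p\nmid n}[n]\,a_n(g)\,q^n\in\Lambda[[q]].$$

**Theorem** ([HT, Theorem 2.2.8], with the corrections explained in §4). *The limit $\Theta^{\rm o}=\lim_n U^{n!}\Theta$ exists coefficientwise in $\Lambda$. Put*
$$D_H=\sum_n t_n\otimes a_n(\Theta^{\rm o})\in\mathbf I(\psi).$$
*Let $P$ be a level one point of weight $k=\ell+m+2r$, $r\geq 0$, with eigenform $f$. Then $K(f)\neq0$ and*
$$D_H(P)=H(P)\,K(f)\,\frac{\langle h\,\delta^rg,f\rangle}{\langle f,f\rangle}.\tag{A}$$
*Consequently, if $H(P)\ne0$,*
$$\left(\frac{D_H(P)}{H(P)K(f)}\right)^2=\frac{Z_\infty}{2\zeta(2)^2}\cdot\frac{L\!\left(\frac{k+\ell+m-2}2,f,g,h\right)}{\langle f,f\rangle^2}.\tag{B}$$

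The series $\Theta$ is the measure $h\cdot d\mu_g$ of [HT], and $\lim U^{n!}$ is the ordinary projector $\mathbf e$. So $D_H$ is their element $a_1\big(\mathbf e(h\cdot d\mu_g)\,|\,T_H\big)$, written out in coefficients. The theorem covers every $p$, every $H$, and the boundary weight $k=\ell+m$. Nothing is assumed about $g$ and $h$ at $p$.

## 2. Earlier proofs and what is new

Harris and Tilouine [HT] follow Hida's method [Hi1]. They construct a measure with values in $p$-adic modular forms and compare ordinary projection with holomorphic projection. They then express $D_H(P)$ through Petersson products of levels $p$ and $p^2$, and evaluate ten such products using double cosets.

Darmon and Rotger [DR, §4] extend the construction to three families of arbitrary tame level and obtain the Euler factor in the product form above. Theirs is the simplest earlier proof I know. Their calculation at $p$ uses the operators $U$ and $V$ and $p$-stabilizations. Andreatta and Iovita [AI, §5] adapt it to finite slope. Even in level one, with $g$ and $h$ fixed, this route needs:

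* $p$-adic modular forms and the action of $d$ on them;
* the ordinary projector on those forms and on families;
* Hida's comparison of ordinary and holomorphic projection;
* a separate calculation of the Euler factor.

Hsieh [Hs] obtains explicit formulas at all critical points by computing local integrals in Ichino's formula. Marannino [Ma] generalizes and simplifies the constructions of [DR] and [Hs] through a theory of generalized $\Lambda$-adic forms, with the factor at $p$ again given by a local integral. These papers treat settings more general than that of [HT].

**What is new here is the proof.** It rests on the identity of formal power series
$$\prod_{i,j}(U-p^r\beta_i\gamma_j)\,(h\,d^rg)=(U^4-p^{k-2}U^2)\,\nu_r(\Theta).$$
Cancelling the operator on the right shows in one step that $U^{n!}\nu_r(\Theta)$ converges, that its limit is classical, and that the Euler factor is $K$. The four ingredients listed above are no longer needed. The proof uses no Petersson product of level greater than one and no local integral at $p$. Hida theory serves only to define $\mathbf f$ and $H$, and no result proved in [HT] is used.

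**Credit for ideas.** Lemma 1 is the classical Rankin–Cohen bracket [Co], with the generating series proof found in [Za, §5.2]. That high powers of $U$ kill derivatives is the idea behind Hida's comparison theorem. Identities of the same shape as Lemma 2, with a quartic in $U$ on one side and $U^4-p^{k-2}U^2$ on the other, occur for generating series of heights in the $p$-adic Gross–Zagier formulas of Perrin-Riou [PR] and Nekovář [Ne]. Treating a family as a power series controlled by its specializations follows Wiles [Wi].

## 3. The proof

In Steps 1–3, fix $r\ge0$ and put $k=\ell+m+2r$. Write
$$b(n)=n^ra_n(g),\qquad c(n)=a_n(h),\qquad 
\theta=\nu_r(\Theta)=\sum_{\substack{i,j\ge1\\ p\nmid i}}b(i)c(j)\,q^{i+j}.$$
A power series over $\overline{\mathbb Q}_p$ is *bounded* if $\|F\|=\sup_n|a_n(F)|$ is finite.

### Step 1. The Rankin–Cohen bracket

**Lemma 1.** *There is a form $B\in S_k$ with algebraic coefficients such that*

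1. *$B=h\,d^rg+dF$ for a bounded power series $F$;*
2. *$\langle B,\phi\rangle=\langle h\,\delta^rg,\phi\rangle$ for all $\phi\in S_k$.*

*Proof.* Put $Y=-1/(4\pi y)$. Then $dY=-Y^2$, and $\delta=d+wY$ in weight $w$. Induction on $s$ gives $\delta^sg=\sum_{j}\binom sj\frac{\Gamma(\ell+s)}{\Gamma(\ell+j)}Y^{s-j}d^jg$. Equivalently,
$$\sum_{s\ge0}\frac{\delta^sg}{s!\,\Gamma(\ell+s)}X^s=e^{XY}\sum_{s\ge0}\frac{d^sg}{s!\,\Gamma(\ell+s)}X^s .$$
Multiply this by the corresponding identity for $h$, with $-X$ in place of $X$. The exponentials cancel, and the coefficient of $X^r$ gives
$$B:=\sum_{s+t=r}(-1)^tw_s\,d^sg\,d^th=\sum_{s+t=r}(-1)^tw_s\,\delta^sg\,\delta^th .$$
Here the $w_s$ are the positive rationals $1/\big(s!\,t!\,\Gamma(\ell+s)\Gamma(m+t)\big)$, rescaled to have sum $1$. The first expression is holomorphic, with algebraic coefficients and no constant term. The second is modular of weight $k$. Hence $B\in S_k$.

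Let $\partial$ be $d$ or $\delta$. By the Leibniz rule, $(-1)^t\partial^sg\,\partial^th-h\,\partial^rg$ is $\partial$ applied to a signed sum of products $\partial^ig\,\partial^jh$ with $i+j=r-1$.

For $\partial=d$ this proves assertion 1. For $\partial=\delta$ it gives $B=h\,\delta^rg+\delta G$, with $G$ modular of weight $k-2$ and rapidly decreasing. Now
$$2\pi i\;\delta G\cdot\bar\phi\;y^{k-2}=\partial_z\big(y^{k-2}G\bar\phi\big),$$
and the differential $y^{k-2}G\bar\phi\,d\bar z$ is invariant under $\mathrm{SL}_2(\mathbb Z)$. Stokes' theorem gives $\langle\delta G,\phi\rangle=0$, which proves assertion 2. ∎

### Step 2. The identity

Put $Q(X)=X^4\mathcal E(1/X)=\prod_{i,j}(X-p^r\beta_i\gamma_j)$.

**Lemma 2.** $\quad Q(U)(h\,d^rg)=(U^4-p^{k-2}U^2)\,\theta.$

*Proof.* The coefficient of $q^N$ in $U^n(h\,d^rg)$ is $\sum_{i+j=Np^n}b(i)c(j)$. Sort the terms by $t=v_p(i)$. If $t<n$, then $v_p(j)=t$ too, and the factor $b(p^t)c(p^t)$ comes out by multiplicativity. If $t\ge n$, then $p^n$ divides both $i$ and $j$. Hence
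$$U^n(h\,d^rg)=\sum_{t=0}^{n-1}b(p^t)c(p^t)\,U^{n-t}\theta+W_n,\qquad W_n=(U^nd^rg)(U^nh).\tag{2}$$

For all $i,j\geq1$, the Hecke relations say that $n\mapsto b(p^ni)$ and $n\mapsto c(p^nj)$ satisfy linear recurrences of order two. Their roots are $p^r\beta_1,p^r\beta_2$ and $\gamma_1,\gamma_2$ respectively. By Cayley–Hamilton for the tensor product of the two companion matrices, the product sequence satisfies the recurrence with characteristic polynomial $Q$. So does $W_n$. Therefore $\mathcal E(X)\sum_{n\geq0} W_nX^n$ has degree at most $3$ in $X$.

We also have Rankin's identity (see [Sh, Lemma 1]):
$$\sum_{t\ge0}b(p^t)c(p^t)X^t=\frac{1-p^{2r}\beta_1\beta_2\gamma_1\gamma_2X^2}{\mathcal E(X)}=\frac{1-p^{k-2}X^2}{\mathcal E(X)} .$$
To check the first equality, treat the roots as indeterminates. Insert $b(p^t)=p^{rt}(\beta_1^{t+1}-\beta_2^{t+1})/(\beta_1-\beta_2)$ and the analogous formula for $c(p^t)$, and sum four geometric series.

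Thus (2) reads
$$\sum_{n\ge0}U^n(h\,d^rg)\,X^n=\frac{1-p^{k-2}X^2}{\mathcal E(X)}\sum_{n\ge1}(U^n\theta)X^n+\sum_{n\ge0}W_nX^n .$$
Multiply by $\mathcal E(X)$ and compare coefficients of $X^4$. ∎

### Step 3. Cancelling

**Proposition 3.** *With convergence in the norm $\|\cdot\|$,*
$$\lim_{n\to\infty}U^{n!}\theta=\sum_{\phi}K(\phi)\,\frac{\langle h\,\delta^rg,\phi\rangle}{\langle\phi,\phi\rangle}\,\phi^*,$$
*where $\phi$ runs over the ordinary eigenforms in $S_k$.*

*Proof.* For bounded $F$, the sequence $\|U^nF\|$ is nonincreasing. Its limit $\mu(F)$ is an ultrametric seminorm, and $\mu(UF)=\mu(F)$. Hence
$$\mu\big((U-x)F\big)=\mu(F)\qquad\text{whenever }|x|<1 .$$
Write $F\sim F'$ if $\mu(F-F')=0$. We may apply any polynomial in $U$ to such a relation, and *we may cancel any factor $U-x$ with $|x|<1$.*

Since $U^nd=p^ndU^n$, we have $dF\sim0$ for bounded $F$. The eigenforms are an orthogonal basis of $S_k$, so Lemma 1 gives
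$$h\,d^rg\sim B=\sum_{\text{all }\phi}\rho_\phi\,\phi,\qquad \rho_\phi=\frac{\langle h\,\delta^rg,\phi\rangle}{\langle\phi,\phi\rangle}.\tag{3}$$
The $\rho_\phi$ are algebraic because $B$ and the eigenforms have algebraic coefficients.

For each eigenform $\phi$, the Hecke relation gives $(U-\alpha)(U-\alpha')\phi=0$. If $\phi$ is not ordinary, cancel both factors to get $\phi\sim0$. If $\phi$ is ordinary, the Hecke relation gives $(U-\alpha')\phi=\alpha\phi^*$ and $U\phi^*=\alpha\phi^*$. So $U-\alpha'$ kills $\phi-\phi^*/(1-\alpha'/\alpha)$, and cancelling it gives
$$\phi\sim\frac{\phi^*}{1-\alpha'/\alpha}.\tag{4}$$

Put $M=\sum_{\phi\text{ ord.}}\rho_\phi K(\phi)\phi^*$. By Lemma 2, (3) and (4),
$$(U^4-p^{k-2}U^2)\,\theta\;\sim\;\sum_{\phi\text{ ord.}}\rho_\phi\,\frac{Q(\alpha_\phi)}{1-\alpha'_\phi/\alpha_\phi}\,\phi^*\;=\;(U^4-p^{k-2}U^2)\,M .$$
The equality holds because $Q(\alpha)=\alpha^4\mathcal E(1/\alpha)$ and $\alpha^4-p^{k-2}\alpha^2=\alpha^4\big(1-\frac{\alpha'}{p\alpha}\big)$.

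As $k>2$, all roots of $X^4-p^{k-2}X^2$ have absolute value less than $1$. Cancelling gives $\theta\sim M$. Finally $U^{n!}M\to M$, since $\alpha^{n!}\to1$ for every unit $\alpha$ in a finite extension of $\mathbb Q_p$. ∎

### Step 4. Proof of the theorem

*Existence.* Give $\Lambda$ its profinite topology and $\Lambda[[q]]$ the product topology, which is compact and metrizable. By Proposition 3, any two limit points of the sequence $U^{n!}\Theta$ have the same image under $\nu_r$ for every $r\ge0$. An element of $\Lambda$ is a measure on $\mathbb Z_p^\times$, and its images under the $\nu_r$ are its moments. These determine it, because polynomials are dense in the continuous functions. So the sequence has exactly one limit point $\Theta^{\rm o}$, and converges to it. Moreover, $\nu_r(\Theta^{\rm o})$ is the sum in Proposition 3.

*Interpolation.* Let $P$ be a level one point of weight $k=\ell+m+2r$, with eigenform $f$. Then
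$$D_H(P)=\sum_{\phi\text{ ord.}}\rho_\phi K(\phi)\,s_\phi,\qquad s_\phi=\sum_nP(t_n)\,a_n(\phi^*)=(\lambda_\phi\otimes P)(T_H).$$
The homomorphism $\lambda_\phi\otimes P$ is defined on $\mathbb T\otimes_\Lambda\mathbf I$ because both factors restrict to $\nu_k$ on $\Lambda$.

The second relation in (1) gives $s_f=H(P)$. The first gives $\big(a_n(\phi^*)-a_n(f^*)\big)s_\phi=0$ for all $n$. The series $\phi^*$ determines $\alpha=a_p(\phi^*)$, hence $\alpha'$, hence $\phi$. So $s_\phi=0$ for $\phi\ne f$. This proves (A).

*Dividing by $K(f)$.* If $r\ge1$, every factor of $K(f)$ is a $p$-adic unit. If $r=0$, Deligne's theorem [De, Théorème 8.2] gives the complex absolute values $p^{(k-2)/2}$ for $\beta_i\gamma_j$ and $p^{(k-1)/2}$ for $\alpha$. So $K(f)\neq0$ in both cases. Squaring (A) and substituting (HK) gives (B). ∎

## 4. Comparison with the printed statement

This section is not part of the proof. Formula (B) is formula (2.2.9) of [HT], under that paper's standing assumptions that $f$ has level one and $k\ge\ell+m$. Two details of the statement in the arXiv text need correction.

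**The weights.** The printed condition is $k\equiv1\pmod{p-1}$. For odd $p$ this makes $k$ odd, so there are no level one forms of weight $k$. The intended condition, given in §§1.3 and 2.3 of [HT], is $k\equiv a(\mathbf f)\pmod{p-1}$, where $a(\mathbf f)$ labels the branch of the family. For $k>2$ it says precisely that $\mathbf f_P^{prim}$ has level one. Our theorem covers all such points with $k\geq\ell+m$.

**The Euler factor.** Write $a,b,c$ for the $p$-th coefficients of $f,g,h$. The factor $K(P)$ of [HT] has the same denominator as our $K(f)$. Its numerator is $\alpha^{-2}p^{k-2}E_p$, where
$$E_p=p^{-k}(p^2\alpha^2-\alpha'a)-p^{2-\frac{k+\ell+m}2}\alpha bc+p^{1-\frac{k+\ell-m}2}b^2+p^{1-m}c^2-p^{1-\frac{k+m}2}\alpha'c-1 .$$
Our numerator $\mathcal E(1/\alpha)$ is the one found in [DR]. Expanding it gives $\alpha^{-2}p^{k-2}E_p^+$, where
$$E_p^+=p^{-k}(p^2\alpha^2+\alpha'^2)-p^{1-\frac{k+\ell+m}2}(p\alpha+\alpha')bc+p^{1-\ell}b^2+p^{1-m}c^2-2 .$$

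The following example shows that $E_p$ must be replaced by $E_p^+$. Take $p=13$, $g=h=\Delta$ and $k=24$. Then $b=c=-577738\equiv8\pmod{13}$. The Eisenstein series of weight $12$ with constant term $1$ is congruent to $1$ modulo $13$. Multiplying $\Delta$ by it shows that $T(13)$ has the eigenvalue $8$ on $S_{24}$ modulo $13$. So some eigenform $f\in S_{24}$ is ordinary, with $\alpha\equiv8$ and $v_p(\alpha')=23$.

Since $\dim S_{24}=2$ and $a_1(\Delta^2)=0$, the form $\Delta^2$ is a nonzero multiple of the difference of the two eigenforms. Hence $\langle\Delta^2,f\rangle\ne0$. Now
$$E_p^+-E_p=p^{-24}\alpha'(\alpha'+a)-p^{-23}\alpha'b^2+p^{-17}\alpha'b-1$$
has valuation $-1$. Also $p^{22}(E_p^++E_p)\equiv2\alpha(\alpha-b^2)$ is a unit. Therefore $E_p^2\ne(E_p^+)^2$. For the family through $f$, and any $H$ with $H(P)\neq0$, both sides of (B) are nonzero, so (B) cannot also hold with the printed factor.
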